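\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb,amsthm}
\newcommand{\al}{\alpha} \newcommand{\dl}{\delta}
\newcommand{\lm}{\lambda} \newcommand{\Lm}{\Lambda}
\newcommand{\om}{\omega} \newcommand{\Sg}{\Sigma}
\newcommand{\pl}{\partial} \newcommand{\nb}{\nabla}
\newcommand{\w}{\wedge}
\newcommand{\CL}{{\cal L}} \newcommand{\CR}{{\cal R}}
\newcommand{\LHE}{{\cal L}_{\rm HE}} \newcommand{\Ltop}{{\cal L}_{\rm top}}
\newcommand{\Zf}{Z_{\rm f}} \newcommand{\Zr}{Z_{\rm r}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Einsteinian and teleparallel sectors\\
of dynamical torsion theory\\ with an arbitrary Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamical torsion theory is considered in $n\ge4$ dimensions, the Lagrangian
being an arbitrary smooth Lorentz invariant function of curvature and torsion.
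We find all Lagrangians for which every Einstein metric with a given
cosmological constant is a solution (i) with zero curvature and (ii) with zero
torsion. In each sector the Lagrangian must agree to first order with the
Hilbert--Einstein one, up to topological terms. For zero curvature a single
metric with nonzero Weyl tensor already forces this form. We also solve
Katanaev's two constraints on the equation for the connection in the same
generality. In four dimensions his five parameter Lagrangian is the parity even
quadratic part of the general solution.
\end{abstract}

\section{Introduction}
In dynamical torsion theory, or Poincar\'e gauge theory, the vielbein and the
Lorentz connection are varied independently \cite{Hehl76,Obukho18}. Every
invariant function of torsion and curvature leads to second order equations of
motion. Quadratic Lagrangians are the traditional choice, but higher order terms
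are also in use \cite{BahGig24}, and in general the theory contains an arbitrary
function. Which of these theories contain general relativity?

For quadratic Lagrangians in four dimensions much is known. Their couplings have
been restricted by the absence of ghosts and tachyons
\cite{SezNie80,KuhNit86,LiHoLa19} and by Birkhoff's theorem \cite{Obukho20}.
Conditions under which general relativity is recovered for spinless matter were
given in \cite{HayShi80}. Katanaev \cite{Katana93} required the equation for the
connection to have sufficiently general solutions with zero curvature and with
zero torsion. This leaves five of the ten parity even couplings, and the
equation then holds identically in both sectors. In vacuum, Einstein spaces are
torsion free solutions for all values of the quadratic couplings, parity odd
ones included. Apart from exceptional values there are no other torsion free
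solutions \cite{DeFaSi78,ObPoZh89,Obukho18}.

Beyond quadratic Lagrangians the two sectors have been studied separately. Among
polynomials in curvature, Lovelock Lagrangians \cite{Lovelo71} are singled out
by the requirement that the Levi-Civita connection of \emph{every} metric solve
the equation for a general affine connection \cite{ExiShe08,DadPon11}; see also
\cite{BoJaBa08}. Lagrangians with torsion built from exterior products alone
were listed in \cite{MarZan91}. For zero curvature, local Lorentz invariance has
been examined for functions of the torsion scalar and of a boundary term
\cite{LiSoBa11,BaBoWr15}.

In this paper the Lagrangian is any smooth invariant function of torsion and
curvature, of no definite parity, in any dimension $n\ge4$. We solve the
constraints in two forms. The \emph{off-shell} constraints demand that the
equation for the connection hold (i) for all flat connections and (ii) for all
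torsion free ones. For quadratic Lagrangians they are equivalent to those of
\cite{Katana93}. The \emph{on-shell} constraints demand that each Einstein
metric with a given cosmological constant solve all equations of motion (i) with
every flat metric connection and (ii) with its Levi-Civita connection.

The off-shell form is suited to spinless matter, and to the theory of defects,
where the two sectors describe media with only dislocations or only
disclinations \cite{KatVol92}. The on-shell form says that vacuum general
relativity is contained in the theory. It gives no information about metrics
that are not Einstein, so neither Lovelock's theorem nor the results of
\cite{ExiShe08,DadPon11} apply to it. The main new steps are an on-shell analogue
of those results (Theorem~\ref{tcurva}(b)) and the fact that one metric
determines the whole zero curvature sector (Theorem~\ref{ttorsi}).

Section~\ref{sactio} contains the equations of motion and two algebraic lemmas.
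The constraints are solved in Section~\ref{sconst}, first separately and then
together. Some consequences are collected in the Conclusion.

\section{Action with an arbitrary Lagrangian} \label{sactio}
All considerations are local. Let $e^a$ and $\om^{ab}=-\om^{ba}$ be the vielbein
and connection 1-forms on an $n$-dimensional space-time, $n\ge4$. Vectors and
1-forms are identified by $\eta_{ab}={\rm diag}(+-\dots-)$. Torsion and
curvature are
$$
 T^a=de^a+\om^a{}_b\w e^b,\qquad R^{ab}=d\om^{ab}+\om^a{}_c\w\om^{cb},
$$
the sign of $\om$ being opposite to that in \cite{Katana93}. The Bianchi
identities read
$$
 DR^{ab}=0,\qquad DT^a=B^a,\qquad\mbox{where}\quad B^a=R^a{}_b\w e^b .
$$
The condition $B^a=0$ means that the curvature has all the symmetries of a
Riemann tensor. A tilde marks Levi-Civita quantities. The contortion
$K^{ab}=\om^{ab}-\widetilde\om^{ab}$ is related to torsion by the linear
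isomorphism $T^a=K^a{}_b\w e^b$. We write $\Sg$ for the volume form,
$\Sg_{a_1\dots a_p}=*(e_{a_1}\w\dots\w e_{a_p})$, and $\CR$ for the scalar
curvature, so that $R^{ab}\w\Sg_{ab}=\CR\Sg$.

The action is the integral of $\CL=L(T,R)\Sg$, where $L$ is a smooth function of
the components of $T^a$ and $R^{ab}$, invariant under the connected Lorentz
group. Put
$$
 \dl\CL=\dl e^a\w E_a+\dl T^a\w H_a+\dl R^{ab}\w H_{ab},\qquad
 \Pi_{ab}=e_{[b}\w H_{a]} .
$$
The equations of motion for the vielbein and the connection are
\begin{align}
 DH_a+E_a&=0, \label{eeqtet}\\
 DH_{ab}+\Pi_{ab}&=0. \label{eeqcon}
\end{align}
At fixed $e^a$ and $R^{ab}$ we have
\begin{equation} \label{edelta}
 \dl\CL=\dl T^a\w H_a=\dl K^{ab}\w\Pi_{ab},
\end{equation}
so $\Pi_{ab}=0$ if and only if $H_a=0$.

Three affine subspaces of the space of pairs $(T,R)$ will occur:
\begin{gather*}
 \Zf=\{R^{ab}=0\},\qquad \Zr=\{T^a=0,\ B^a=0\},\\
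 Z_\Lm=\Big\{T^a=0,\ R^{ab}=W^{ab}+\frac{2\Lm}{(n-1)(n-2)}\,e^a\w e^b\Big\},
\end{gather*}
where $W$ runs over Weyl tensors. They correspond to flat connections, to
Riemannian geometries, and to solutions of the Einstein equation
\begin{equation} \label{eEinst}
 \widetilde{\rm Ric}_{ab}-\tfrac12\widetilde\CR\,\eta_{ab}+\Lm\eta_{ab}=0 .
\end{equation}
We write $\CL\simeq\CL'$ on $Z$ if $L-L'$ and all its first derivatives,
transverse ones included, vanish on $Z$. The forms $E_a,H_a,H_{ab}$ are linear
in $L$ and its first derivatives. Hence such Lagrangians have the same equations
of motion on all geometries whose torsion and curvature take values in $Z$.

Let us list the Lagrangians that enter the answer. The Lovelock forms
$$
 \CL_m=R^{a_1b_1}\w\dots\w R^{a_mb_m}\w\Sg_{a_1b_1\dots a_mb_m},
 \qquad 0\le 2m\le n,
$$
satisfy (\ref{eeqcon}) whenever $T^a=0$. The Hilbert--Einstein Lagrangian of the
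vielbein is, up to an exact form, a function of $T$ and $R$:
\begin{equation} \label{eHilEi}
 \LHE=(R^{ab}-K^a{}_c\w K^{cb})\w\Sg_{ab}
     =\widetilde\CR\,\Sg+d(K^{ab}\w\Sg_{ab}).
\end{equation}
It satisfies (\ref{eeqcon}) identically, and $\LHE\simeq\CL_1$ on $\Zr$.

An \emph{exterior polynomial} is a sum of exterior products with constant
coefficients. We call a Lagrangian \emph{topological}, and denote it by $\Ltop$,
if it is a linear combination of the Euler form $\CL_{n/2}$, of $n$-forms
polynomial in the Pontryagin forms ${\rm tr}\,R^{2j}$, and of forms $d\Theta$,
where $\Theta$ is an invariant exterior polynomial in $e^a,T^a,R^{ab}$. These
are functions of $T$ and $R$ by the Bianchi identities, and they do not
contribute to the equations of motion. The simplest invariants are
\cite{MarZan91}
\begin{gather*}
 S=e_a\w T^a,\quad N=T_a\w T^a,\quad Y=e_a\w B^a,\quad M=T_a\w B^a,\\
 dS=N-Y,\qquad dN=dY=2M,\qquad dM=0 .
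\end{gather*}

We repeatedly use Weyl's theorem \cite{Weyl46}: invariant tensors are sums of
products of $\eta$'s and at most one $\epsilon$. It shows that every topological
Lagrangian splits into topological parts,
\begin{equation} \label{esplit}
 \Ltop=t_1+t_2+b\,dS,\qquad t_1\simeq0\mbox{ on }\Zf,\qquad
 t_2\simeq0\mbox{ on }\Zr,
\end{equation}
where the Nieh--Yan form $dS$ occurs only for $n=4$. Indeed, the Euler and
Pontryagin terms belong to $t_1$, and so does $d\Theta$ if $\Theta$ contains two
or more curvatures. An invariant $(n-1)$-form has too few indices to contain
$\epsilon$, so the remaining $\Theta$ are sums of products of $S,N,Y,M$. These
forms and their differentials vanish on $\Zr$, and $M$ vanishes there to second
order. Thus $d\Theta\simeq0$ on $\Zr$ for every such product except $\Theta=S$.

To analyse the equations we need two lemmas on forms at a point. The first is a
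version of the standard polynomiality argument for null Lagrangians
\cite{AndDuc80,BaCuOl81}. A prime denotes the derivative, and its direction is
given in square brackets.

\begin{Lemma} \label{lpolyn}
Let $A=(A^I)$ be a finite set of $r$-forms, $r=1$ or $2$, and let $\theta(A)$ be
a smooth function with values in $p$-forms, $p<n$. Suppose that
$k\w\theta'(A)[k\w\al]=0$ for all $A$, all 1-forms $k$ and all sets $\al$ of
$(r-1)$-forms. Then
$$
 \theta=\sum_m\frac1{m!}\,A^{I_1}\w\dots\w A^{I_m}\w c_{I_1\dots I_m}
$$
with constant forms $c$. In any such expression with $p\le n$ the coefficients,
taken antisymmetric for $r=1$ and symmetric for $r=2$, are unique.
\end{Lemma}
{\bf Proof.}
Let $\beta_i$ be a product of $r$ 1-forms, regarded as a variation of $A^{I_i}$.
The expression
$x_1\w\dots\w x_{n-p}\w\theta^{(m)}(A)[\beta_1,\dots,\beta_m]$ is multilinear in
$n-p+rm$ 1-forms. By the hypothesis and its derivatives it vanishes when $x_1$
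equals any other argument, so it is totally antisymmetric. It is therefore zero
for $rm>p$, and $\theta$ is a polynomial. For $rm\le p$ and $A=0$ it equals
$x_1\w\dots\w x_{n-p}\w\beta_1\w\dots\w\beta_m\w c_{I_1\dots I_m}$ for some form
$c$, and Taylor's formula gives the result. The coefficients are unique because
a $(p-rm)$-form is determined by its products with all $rm$-forms when $p\le n$.
$\Box$

\medskip
Let $V$ be the complexified tangent space. A decomposable bivector $\pi=k\w u$
is \emph{isotropic} if $k\cdot k=k\cdot u=u\cdot u=0$. The tensors
$\pi\otimes\pi$ span the complexified Riemann tensors if $\pi$ runs over
decomposable bivectors, and the complexified Weyl tensors if $\pi$ runs over
isotropic ones. Isotropic bivectors span $\bigwedge^2U$ for every nondegenerate
subspace $U$ of dimension at least four. In each case the span is invariant and
contains the highest weight vectors.

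For $2\le m\le n/2$ choose vectors with $u_i\cdot v_j=\dl_{ij}$ and
$u_i\cdot u_j=v_i\cdot v_j=0$. The bivectors
\begin{equation} \label{eplane}
 \pi_i=u_i\w v_{i+1},\qquad i\in{\mathbb Z}/m,
\end{equation}
are isotropic, and their planes span a nondegenerate subspace of dimension $2m$.
For $n\ge5$ isotropic planes form an irreducible variety, so the same is true of
$m$ generic isotropic planes.

\begin{Lemma} \label{lWeyl}
Let $c_{ab}$ be $p$-forms, $p\le n-4$. If $X^{ab}\w c_{ab}=0$ for all Weyl
tensors $X$, then this holds for all Riemann tensors $X$.
\end{Lemma}
{\bf Proof.}
Put $c(\pi)=\pi^{ab}c_{ab}$, so that $\pi\w c(\pi)=0$ for isotropic $\pi$. Let
$U$ be a nondegenerate subspace of dimension $n-p\ge4$ with volume element $v$.
For isotropic $\pi$ in $U$ the element $v$ is divisible by $\pi$, hence
$v\w c(\pi)=0$. By linearity $v\w c(\sigma)=0$ for all
$\sigma\in\bigwedge^2U$. Thus
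$x_1\w\dots\w x_{n-p-2}\w\sigma\w c(\sigma)=0$ for generic vectors $x_i$ and
generic decomposable $\sigma$, and by continuity for all of them. So
$\sigma\w c(\sigma)=0$ for every decomposable $\sigma$.
$\Box$

\section{Solving the constraints} \label{sconst}
We begin with zero curvature. Here one theorem covers both forms of the
constraint.

\begin{Theorem} \label{ttorsi}
{\rm(a)} Equation (\ref{eeqcon}) holds for all geometries with $R^{ab}=0$ if and
only if
\begin{equation} \label{eflats}
 \CL\simeq\kappa\LHE+\lm\Sg+\Ltop\qquad\mbox{on }\Zf
\end{equation}
with some constants $\kappa,\lm$.

{\rm(b)} Suppose that one metric $g$, whose Weyl tensor is nonzero at some
point, solves (\ref{eeqtet}) and (\ref{eeqcon}) with every locally defined flat
connection compatible with $g$. Then (\ref{eflats}) holds.
\end{Theorem}
{\bf Proof.}
Sufficiency in (a) follows from (\ref{eHilEi}). We derive (\ref{eflats}) under
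either hypothesis. In case (a) choose any metric $g$ with nonzero Weyl tensor.
In both cases let $x_0$ be a point where this tensor does not vanish.

Use the gauge $\om^{ab}=0$. Then $T^a=de^a$ and
$K^{ab}=-\widetilde\om^{ab}$, and the choice of a flat connection compatible
with $g$ is the choice of a vielbein of $g$. By a local Lorentz rotation the
vielbein at $x_0$ can be rotated at will and, independently, $T(x_0)$ can be
given any value.

Let $\varphi(x_0)=0$ and $d\varphi(x_0)=k$. The change
$e^a\to e^a+\frac12\varphi^2\al^a+O(\varphi^3)$ preserves $e^a$ and $T^a$ at
$x_0$. For any form $\theta$ whose components are functions of $T$ it gives
\begin{equation} \label{eshift}
 d\theta\to d\theta+k\w\theta'[k\w\al]\qquad\mbox{at }x_0 .
\end{equation}
The rotation $\exp(\frac12\varphi^2h)$, $h^{ab}=-h^{ba}$, is a change of this
kind that preserves the metric. It has $\al^a=(he)^a=h^a{}_be^b$, and the
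direction $\dl T=k\w he$ is the same as $\dl K^{ab}=h^{ab}k$.

\emph{Step 1: the function $f(T)=L(T,0)$.} We claim that
\begin{equation} \label{eHessi}
 f''[k\w he,\,k\w\al]=0\qquad\mbox{for all }T,k,h,\al .
\end{equation}
By (\ref{edelta}), this identity is equivalent both to
$k\w H_a'[k\w he]=0$ and to $k\w\Pi_{ab}'[k\w\al]=0$. In case (b) the first of
these follows by applying (\ref{eshift}), with rotations, to
$dH_a=-E_a$. In case (a) equation (\ref{eeqcon}) gives $d\Pi_{ab}=0$ for all
vielbeins, and the second follows from (\ref{eshift}).

By Lemma~\ref{lpolyn}, $\Pi_{ab}$ is then an exterior polynomial in $e^a,T^a$.
Its coefficients are invariant because they are unique. By Weyl's theorem this
$(n-1)$-form is a linear combination of
$$
 T^c\w\Sg_{abc},\qquad e_a\w e_b\w P,\qquad e_{[a}\w T_{b]}\w P,
$$
where $P$ stands for monomials in $S$ and $N$. Multiplication by $K^{ab}$ turns
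these into $2K^a{}_c\w K^{cb}\w\Sg_{ab}$, $-S\w P$ and $-N\w P$. By
(\ref{edelta}), $f$ is a polynomial, and Euler's formula for its homogeneous
parts gives
$$
 f\Sg=\lm\Sg-\kappa K^a{}_c\w K^{cb}\w\Sg_{ab}+bQ .
$$
Here $Q=N^j$ for $n=4j$, $Q=S\w N^j$ for $n=4j+3$, and $Q=0$ otherwise.

The form $N^j$ is the value of $d(S\w N^{j-1})$ at zero curvature. The form
$S\w N^j$ has $H_a=e_a\w N^j+2jT_a\w S\w N^{j-1}$, whence
$$
 d\Pi_{ab}=2(j+1)\,e_{[a}\w T_{b]}\w N^j .
$$
This $n$-form is a nonzero function of $T$ by the uniqueness in
Lemma~\ref{lpolyn}. The $\kappa$ term contributes to $\Pi_{ab}$ the closed form
$-\kappa\,d\Sg_{ab}$, and (\ref{eeqcon}) requires $d\Pi_{ab}=0$ for all
vielbeins of $g$. So $b=0$ for $n=4j+3$. After subtracting a Lagrangian of the
type (\ref{eflats}) we may therefore assume that $f=0$.

\emph{Step 2: terms linear in curvature.} Now $\CL\simeq R^{ab}\w H_{ab}(T)$ on
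$\Zf$, and $dH_{ab}=0$ for all vielbeins of $g$. We show that this holds for the
vielbeins of every metric.

Formula (\ref{eshift}) for rotations and Lemma~\ref{lpolyn} with $r=1$ show that
$H_{ab}$ is an exterior polynomial in $e^a$ and $K^{ab}$. Since
$de^a=K^a{}_b\w e^b$ and $dK^{ab}=K^a{}_c\w K^{cb}-\widetilde R^{ab}$, for any
vielbein we have
\begin{equation} \label{edHab}
 dH_{ab}=\Xi_{ab}(K)-\widetilde R^{cd}\w\frac{\pl H_{ab}}{\pl K^{cd}}
\end{equation}
with a fixed exterior polynomial $\Xi_{ab}$. The right hand side vanishes for
all $K$ and all $\widetilde R$ in the Lorentz orbit of the curvature of $g$ at
$x_0$. Differences of points of this orbit span an invariant subspace with
nonzero projection onto Weyl tensors. In Lorentzian signature Weyl tensors form
an irreducible real representation, which occurs once among Riemann tensors.
Hence the subspace contains all of them, and
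\begin{equation} \label{eannih}
 X^{cd}\w\frac{\pl H_{ab}}{\pl K^{cd}}=0
\end{equation}
for all $K$ and all Weyl tensors $X$.

Consider the part of $H_{ab}$ of degree $m$ in $K$. Its coefficients are
$(n-2-m)$-forms, and by uniqueness (\ref{eannih}) holds coefficient by
coefficient. For $m\ge2$ Lemma~\ref{lWeyl} extends it to all Riemann tensors.
For $m=1$ the coefficient is an invariant $(n-3)$-form $c_{ab,cd}$. It has $n+1$
indices and so cannot contain $\epsilon$. The only possibilities are
$\eta_{ac}\,e_b\w e_d$, antisymmetrized in both pairs, for $n=5$, and
$e_a\w e_b\w e_c\w e_d$ for $n=7$. Both satisfy (\ref{eannih}) for all Riemann
tensors, because $X^{cd}\w e_d=0$. Thus the last term in (\ref{edHab}) always
vanishes. The metric $g$ then gives $\Xi_{ab}=0$, and $dH_{ab}=0$ for every
vielbein.

Now (\ref{eshift}) applies with arbitrary $\al$. By Lemma~\ref{lpolyn} with
$r=2$, $H_{ab}$ is a covariant exterior polynomial in $e^a,T^a$. By uniqueness
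it is closed in the free algebra with $de^a=T^a$, $dT^a=0$. Let $\iota$ be the
odd derivation with $\iota T^a=e^a$, $\iota e^a=0$. The operator
$d\iota+\iota d$ multiplies a monomial by the number of its factors, so
$H_{ab}=dG_{ab}$ for a covariant exterior polynomial $G_{ab}$. For a general
connection $DG_{ab}=H_{ab}+O(R)$, and therefore
$\CL\simeq d(R^{ab}\w G_{ab})$ on $\Zf$. This Lagrangian is topological.
$\Box$

\medskip
For example, if a small piece of the Schwarzschild metric is a solution with all
its flat connections, then so is every Ricci flat metric. The hypothesis on the
Weyl tensor cannot be dropped. For $n=4$ the Lagrangian
$\LHE+R^{ab}\w K_{ac}\w K^c{}_b$ reduces (\ref{eeqcon}) at zero curvature to
$K\w\widetilde R-\widetilde R\w K=0$. It admits all flat connections of the
Minkowski metric, but it does not satisfy (\ref{eflats}).

We turn to zero torsion. Part (a) of the next theorem is the counterpart of
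\cite{ExiShe08,DadPon11} for smooth Lagrangians with torsion and parity odd
terms. It comes out of the proof of part (b).

\begin{Theorem} \label{tcurva}
{\rm(a)} Equation (\ref{eeqcon}) holds for all geometries with $T^a=0$ if and
only if
\begin{equation} \label{eLovel}
 \CL\simeq\sum_{0\le m<n/2}a_m\CL_m+\Ltop\qquad\mbox{on }\Zr .
\end{equation}

{\rm(b)} Fix $\Lm$. Every local solution of (\ref{eEinst}), with its Levi-Civita
connection, solves (\ref{eeqtet}) and (\ref{eeqcon}) if and only if
\begin{equation} \label{evacuu}
 \CL\simeq a_1(\CL_1-2\Lm\Sg)+\Ltop\qquad\mbox{on }Z_\Lm .
\end{equation}
\end{Theorem}
{\bf Proof.}
Sufficiency is clear from Section~\ref{sactio}. For necessity let $Z$ be $\Zr$
in case (a) and $Z_\Lm$ in case (b). Call a bivector \emph{admissible} if it is
decomposable and, in case (b), also isotropic. The tensors $\pi\otimes\pi$ with
admissible $\pi$ span the complexified tangent space of $Z$. Steps 1--3 use only
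equation (\ref{eeqcon}).

\emph{Step 1: $H_{ab}$ is a polynomial on $Z$.} Take any point of $Z$ and any
tensor $\nb_cR^{ab}$ which is tangent to $Z$ for each $c$ and obeys the second
Bianchi identity. These data are realized at a point by the 3-jet of a metric in
normal coordinates. In case (b) this jet satisfies (\ref{eEinst}) and its first
derivative. The Einstein equation is involutive in every dimension and signature
\cite{Gasqui82,Krugli10}, so by the Cartan--K\"ahler theorem the jet belongs to
a local analytic solution.

For zero torsion (\ref{eeqcon}) reads
$e^c\w H'_{ab}[\nb_cR]+\Pi_{ab}=0$. The choice $\nb R=0$ gives $\Pi_{ab}=0$, and
so $H_a=0$ on $Z$. What remains is linear in $\nb R$ and may be complexified. If
$k$ lies in the plane of an admissible $\pi$, then
$\nb R=k\otimes\pi\otimes\pi$ obeys the Bianchi identity. Hence
\begin{equation} \label{esymbo}
 k\w H'_{ab}[\pi\otimes\pi]=0\qquad\mbox{everywhere on }Z .
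\end{equation}
Denote by $H^{(m)}_{ab}(\pi_1,\dots,\pi_m)$ the $m$-th derivative in the
directions $\pi_i\otimes\pi_i$. By (\ref{esymbo}) its exterior product with any
vector in the sum of the $m$ planes is zero. For a nonzero $(n-2)$-form such
vectors span at most $n-2$ dimensions. But for $m=\lfloor n/2\rfloor$ generic
admissible planes span at least $n-1$ dimensions. This follows from
(\ref{eplane}) for $n\ge5$, and for $n=4$ it is true of any two distinct planes.
So $H_{ab}$ is a polynomial on $Z$, and its degree $m$ satisfies $2m+2\le n$.

\emph{Step 2: division by a determinant.} The top derivative $H^{(m)}_{ab}$ is
constant and $SO(V)$ equivariant. Fix a nondegenerate subspace $U\subset V$ of
dimension $\nu=2m+2$ and a determinant on it. For generic $x,y$ and generic
admissible $\pi_i$ the product $x\w y\w\pi_1\w\dots\w\pi_m$ defines a
nondegenerate subspace, which an element of $SO(V)$ maps to $U$. Therefore
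$H^{(m)}_{ab}$ is determined by the left hand side of
\begin{multline} \label{edivis}
 x\w y\w h^{ab}H^{(m)}_{ab}(\pi_1,\dots,\pi_m)\\
 =\Phi(\pi_1,\dots,\pi_m;h)\,\det(x\w y\w\pi_1\w\dots\w\pi_m)\,\Sg
\end{multline}
for $x,y,\pi_i$ in $U$ and $h\in\bigwedge^2V$. If the planes are independent,
the left hand side is an antisymmetric form in $x,y$ on the two-dimensional
quotient of $U$ by their sum. Thus (\ref{edivis}) defines $\Phi$ for independent
planes. It is holomorphic, symmetric in the $\pi_i$, homogeneous of degree one
in each of them, and linear in $h$.

We claim that $\Phi$ is multilinear. Let $\Gamma$ be the smooth projective
variety of admissible planes in $U$. Dependent $m$-tuples occur only for
$m\ge2$, and then one plane meets the sum of the others, which has dimension at
most $\nu-4$. A line in this sum depends on at most $\nu-5$ parameters. An
admissible plane through a given line depends on $\nu-2$ parameters in case (a)
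and on $\nu-4$ in case (b). The dimension of $\Gamma$ is $2\nu-4$ and $2\nu-7$,
respectively. So dependent tuples have codimension at least two in $\Gamma^m$.
By Hartogs' theorem $\Phi$ extends to a holomorphic section of
${\cal O}(1,\dots,1)$ on $\Gamma^m$.

By the Borel--Weil theorem \cite{FulHar91} the sections of ${\cal O}(1)$ on
$\Gamma$ are exactly the linear functions on $\bigwedge^2U$. (For $\nu=4$ the
isotropic planes form two conics, which span the self-dual and the
anti-self-dual bivectors, and the theorem applies to each conic.) Hence $\Phi$
extends uniquely to a symmetric multilinear function of
$\pi_i\in\bigwedge^2U$.

\emph{Step 3: invariants.} We show that $\Phi$ is produced by $\CL_{m+1}$ and
topological Lagrangians. By (\ref{edivis}) a pair
$(\gamma_1,\gamma_2)\in O(U)\times O(U^\perp)$ with
$\det\gamma_1=\det\gamma_2$ multiplies $\Phi$ by $\det\gamma_1$.

Suppose first that $U\ne V$, and decompose
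$$
 h=h_1+h_2+h_3\in\textstyle\bigwedge^2U\oplus(U\otimes U^\perp)
 \oplus\bigwedge^2U^\perp .
$$
The part of $\Phi$ containing $h_1$ changes sign under reflections of $U$. It
therefore contains the $\epsilon$ tensor of $U$, which uses all $2m+2$ indices,
and it is a multiple of $\det(h_1\w\pi_1\w\dots\w\pi_m)$. This term is produced
by $\CL_{m+1}$, for which $h^{ab}H^{(m)}_{ab}$ is a nonzero multiple of
$\pi_1\w\dots\w\pi_m\w*(h\w\pi_1\w\dots\w\pi_m)$. The part containing $h_2$
vanishes by invariance under $(\gamma_1,\gamma_2)=(-1,1)$.

The part containing $h_3$ requires an invariant 2-form on $U^\perp$, that is,
$n=2m+4$. It is then the single component of $h_3$ times the polarization of an
invariant polynomial $P$ of degree $m$ on $so(U)$. The Pfaffian has degree
$m+1$, so $P$ is a polynomial in traces. This term is produced by a multiple of
$d(S\w P(R))=(N-Y)\w P(R)$, which has $H_{ab}=-e_a\w e_b\w P(R)$ on $Z$.

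Suppose now that $U=V$. The derivative of $\CL$ of order $m+1$ along $Z$, in the
directions $\pi_i\otimes\pi_i$, $i=0,\dots,m$, equals
$$
 \pi_0\w\pi_0^{ab}H^{(m)}_{ab}(\pi_1,\dots,\pi_m)
 =\Phi(\pi_1,\dots,\pi_m;\pi_0)\det(\pi_0\w\dots\w\pi_m)\,\Sg .
$$
For $n>4$ the determinant is generically nonzero, so $\Phi$ is symmetric in all
$m+1$ arguments. For $n=4$ it is an invariant bilinear form on $so(4)$ and is
symmetric as well. Thus $\Phi$ is the polarization of an invariant polynomial of
degree $n/2$ on $so(V)$, which is a combination of the Pfaffian and products of
traces. It is produced by the Euler and Pontryagin forms.

In both cases the coefficients can be taken real, since $H_{ab}$ and the listed
Lagrangians are real. These Lagrangians satisfy (\ref{eeqcon}) for zero torsion,
and subtracting them lowers the degree of $H_{ab}$. After finitely many
subtractions $H_{ab}=0$ and $H_a=0$ on $Z$, so the remainder is
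$\simeq a_0\Sg$. We have obtained the expansion (\ref{eLovel}) on $Z$, which
proves (a).

\emph{Step 4: the equation for the vielbein.} In case (b) equation
(\ref{eeqtet}) becomes
$$
 \sum_{0\le m<n/2}a_m\,R^{b_1c_1}\w\dots\w R^{b_mc_m}\w
 \Sg_{b_1c_1\dots b_mc_md}=0\qquad\mbox{on }Z_\Lm .
$$
Suppose that the largest $m$ with $a_m\ne0$ is at least two. Take the $m$-th
derivative in the directions given by (\ref{eplane}). Since $2m<n$, there is a
non-null vector $x$ orthogonal to all these planes. Contracting with $x^d$ and
multiplying by $x$ we obtain $\zeta\w*\zeta=0$ for
$\zeta=\pi_1\w\dots\w\pi_m\w x$. This is false, because $\zeta$ is a volume
element of a nondegenerate subspace. So only $a_0$ and $a_1$ remain, and
comparison with (\ref{eEinst}) gives $a_0=-2\Lm a_1$.
$\Box$

\medskip
For $n=4$ the right hand side of (\ref{evacuu}) is quadratic. Part (b) is then
the converse of the known fact that Einstein spaces solve quadratic theories
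\cite{ObPoZh89,Obukho18}: any Lagrangian with this property agrees with a
quadratic one to first order on $Z_\Lm$. In contrast with
Theorem~\ref{ttorsi}, one solution with nonzero Weyl tensor is not enough here.
Adding $(W_{abcd}W^{abcd})^2$ to $L$ preserves vacuum plane waves but violates
(\ref{evacuu}).

It remains to impose the two constraints together.

\begin{Theorem} \label{tboths}
{\rm(a)} Equation (\ref{eeqcon}) holds for all flat and for all torsion free
geometries if and only if
\begin{equation} \label{eLagrf}
 \CL=\kappa\LHE+\lm\Sg+\sum_{2\le m<n/2}a_m\CL_m+\Ltop+F\Sg,
\end{equation}
where $F$ is an invariant function of the form
\begin{equation} \label{eideal}
 F=\sum_{I,J}F^{IJ}(T,R)\,w_Iw_J .
\end{equation}
Here the $F^{IJ}$ are smooth, and $w_I$ runs over the components of $B^a$ and of
$T\otimes R$.

{\rm(b)} Fix $\Lm$. Every local solution of (\ref{eEinst}) solves
(\ref{eeqtet}) and (\ref{eeqcon}), both with its Levi-Civita connection and with
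every flat metric connection, if and only if
\begin{equation} \label{eLagrv}
 \CL=\kappa(\LHE-2\Lm\Sg)+b_1\big[(6-n)s^2+(n-4)s^3\big]\Sg+b_2\,sY
 +\Ltop+F\Sg .
\end{equation}
Here $s=(n-2)\CR/(2n\Lm)$, and $F$ is an invariant function that vanishes with
its first derivatives on $\Zf$ and on $Z_\Lm$. The terms with $b_1$ and $b_2$
are absent for $\Lm=0$, and the term with $b_2$ is absent for $n>4$.
\end{Theorem}
{\bf Proof.}
Let $Z$ be $\Zr$ in case (a) and $Z_\Lm$ in case (b). Theorem~\ref{ttorsi}
applies in both cases, since (\ref{eEinst}) has solutions with nonzero Weyl
tensor. In case (b) the equation for the vielbein also gives
$\lm=-2\kappa\Lm$. The Lagrangian $\kappa\LHE+\lm\Sg+\Ltop$ obeys both
constraints, so after subtracting it we may assume that $\CL\simeq0$ on $\Zf$.

Now apply Theorem~\ref{tcurva} and the splitting (\ref{esplit}). Subtract $t_1$
and the Lovelock terms with $m\ge2$, all of which are $\simeq0$ on $\Zf$. We are
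left with
$$
 \CL\simeq0\mbox{ on }\Zf,\qquad
 \CL\simeq(a_0+a_1\CR)\Sg-bY\mbox{ on }Z,
$$
where the last term occurs only for $n=4$.

In case (a), and in case (b) with $\Lm=0$, the origin lies in both subspaces.
Comparing values and first derivatives there gives $a_0=a_1=b=0$. In case (b)
with $\Lm\ne0$ we have $a_0=-2\Lm a_1$, and $s=1$ on $Z_\Lm$. The polynomial
$q(s)=(6-n)s^2+(n-4)s^3$ has $q(1)=2$ and $q'(1)=n$. Hence on $Z_\Lm$
$$
 (\CR-2\Lm)\Sg\simeq\frac{2\Lm}{n-2}\,q(s)\Sg,\qquad Y\simeq sY,
$$
while $q(s)\Sg$ and $sY$ are $\simeq0$ on $\Zf$. Subtracting multiples of them,
we arrive in all cases at a remainder $F\Sg$ which is $\simeq0$ on $\Zf$ and on
$Z$.

To obtain (\ref{eideal}) in case (a), use coordinates $(T,B,X)$, where $X$ is
the Riemann tensor part of the curvature. Expand in $B$:
$$
 F=F_0(T,X)+B\cdot F_1(T,X)+B\cdot B\cdot F_2(T,B,X).
$$
The function $F_1$ vanishes for $T=0$ and for $X=0$. The same is true of $F_0$
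and its first derivatives. Taylor's formula with integral remainder, applied
first in $T$ and then in $X$, extracts one factor $T\otimes X$ from $F_1$ and
two such factors from $F_0$. This gives (\ref{eideal}).

Conversely, the Lagrangians (\ref{eLagrf}) and (\ref{eLagrv}) have the form
(\ref{eflats}), with $\lm=-2\kappa\Lm$ in the second case. They also have the
forms (\ref{eLovel}) and (\ref{evacuu}), respectively. So they obey the
constraints.
$\Box$

\medskip
In four dimensions the Lovelock sum in (\ref{eLagrf}) is empty. The tensor $B^a$
consists of the three irreducible parts of curvature that vanish with torsion.
In the notation of \cite{Katana93} they are the traceless part $C^A_{abcd}$
antisymmetric under the exchange of pairs, the antisymmetric Ricci tensor
$R^A_{ab}$, and the pseudoscalar $R^*$. The quadratic Taylor term of
(\ref{eideal}) is an invariant quadratic form in $B^a$. So, up to total
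derivatives, every Lagrangian obeying the off-shell constraints is
\begin{multline} \label{efourd}
 L=\kappa\widetilde\CR+\lm+c_1C^A_{abcd}C^{Aabcd}+c_2R^A_{ab}R^{Aab}
 +c_3R^{*2}\\
 +c_4\,\epsilon^{abcd}R^A_{ab}R^A_{cd}+F_{\ge3},
\end{multline}
where $F_{\ge3}$ is of the form (\ref{eideal}) and at least of third order in
torsion and curvature. Katanaev's Lagrangian is the case $c_4=0$,
$F_{\ge3}=0$.

\section{Conclusion}
We have found all smooth Lagrangians $L(T,R)$ in $n\ge4$ dimensions that possess
an Einsteinian sector and a teleparallel sector, both off shell and on shell. No
polynomial ansatz was made. The constraints themselves force the Lagrangian to
be polynomial to first order in each sector. The only functional freedom is the
term $F$, which does not affect the equations in either sector.

The two sectors need not be alike. For zero curvature the off-shell constraints
give the Einstein equation whenever $\kappa\ne0$. For zero torsion and $n\ge5$
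they allow any Lovelock equation with the same $\kappa$ and $\lm$. The on-shell
constraints remove the higher Lovelock terms. For $\Lm\ne0$, however, the term
with $b_1$ in (\ref{eLagrv}) allows the Hilbert--Einstein Lagrangian to have
different coefficients in the two sectors.

It was observed in \cite{Katana93} that the five parameter Lagrangian is
degenerate and that its connection modes are massless. Formula (\ref{efourd})
shows that this is not caused by the quadratic ansatz. For $\lm=0$ the term
$F_{\ge3}$ does not contribute to the linear approximation about Minkowski
space, where $B^a=dT^a$. The linearized theory is therefore always invariant
under $T^a\to T^a+d\xi^a$ at fixed metric, with arbitrary 1-forms $\xi^a$. No
higher order term compatible with the off-shell constraints can give torsion a
mass in this vacuum. Whether some nontrivial choice of $F$ makes the theory
stable and well posed outside the two sectors is not decided here.

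\end{document}
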